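# A two-step proof of the dual Cheeger equalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao, Yang and Zhang proved that the dual Cheeger constant of a graph and its modified version are each equal to one minus the least eigenvalue of a signless 1-Laplacian. They also identified these eigenvalues as minima of Rayleigh quotients. We prove both statements at once, using only the definition of a subgradient and the compactness of a sphere. The main step is to pair the eigenvalue equation with the sign vector of the eigenvector.

## 1. The theorem

Let $G=(V,E)$ be a finite simple graph with $V=\{1,\dots,n\}$ and edge weights $w_{ij}>0$. The unweighted case is $w_{ij}=1$. Write $d_i$ for the weighted degree, $\operatorname{vol}(S)=\sum_{i\in S}d_i$, and $e(A,B)$ for the total weight of the edges between disjoint sets $A$ and $B$. We assume that there are no isolated vertices, so that the quotients below are defined.

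The dual Cheeger constant [2, 11] and its modification [10] are

$$
h^+=\max_{A,B}\frac{2e(A,B)}{\operatorname{vol}(S)},\qquad
\widehat h^+=\max_{A,B}\frac{2e(A,B)+e(S,S^c)}{\operatorname{vol}(S)+e(S,S^c)},
$$

where $A,B\subseteq V$ are disjoint and $S=A\cup B\ne\emptyset$. For $x\in\mathbb R^n$ put

$$
I^+(x)=\sum_{\{i,j\}\in E}w_{ij}|x_i+x_j|,\qquad
I(x)=\sum_{\{i,j\}\in E}w_{ij}|x_i-x_j|,\qquad
\|x\|=\sum_i d_i|x_i|.
$$

As usual, $p\in\partial F(x)$ means that $F(y)-F(x)\ge\langle p,y-x\rangle$ for all $y$.

A real number $\mu$ is an eigenvalue of the signless 1-Laplacian $\Delta_1^+$, respectively of its modification $\widehat\Delta_1^+$, if some $x$ with $\|x\|=1$ satisfies

$$
0\in\partial I^+(x)-\mu\,\partial\|x\|,
\qquad\text{respectively}\qquad
0\in(1-\mu)\,\partial I^+(x)-\mu\,\partial I(x).
$$

These are the definitions of [8], where $\partial\|x\|$ is also written $D\operatorname{Sgn}(x)$.

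**Theorem** (Shao–Yang–Zhang [8, Theorem 1.2]). *The two problems have least eigenvalues $\mu_1^+$ and $\widehat\mu_1^+$, and*

$$
1-h^+=\mu_1^+=\min_{x\ne0}\frac{I^+(x)}{\|x\|},\qquad
1-\widehat h^+=\widehat\mu_1^+=\min_{x\ne0}\frac{I^+(x)}{I^+(x)+I(x)}.
$$

## 2. Previous proofs and what is new

The theorem is the signless counterpart of the Cheeger equality of Hein–Bühler [5] and Chang [3]. I know of two routes to it. Both show that a minimizer of the quotient is an eigenvector. Both also use Euler's identity to show that an eigenvalue is the quotient of its eigenvector. Each then needs a third argument to reach the cut problem.

* **The spectral route** [8] uses the subdifferential sum rule to rewrite the eigenproblem as a system with one multiplier per edge. It transfers the multipliers from $x$ to $\operatorname{sgn}x$, obtaining a ternary eigenvector. General versions for Lovász extensions appear in [6, 9].
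* **The level-set route** of Chang, Shao, Zhang and Zhang [4] is related to Trevisan's threshold rounding [11]. It writes the numerator and denominator as integrals over the pairs $(\{x>t\},\{x<-t\})$, and selects a good threshold by averaging.

**What is new** is a proof in which the third argument disappears. Euler's identity pairs a subgradient at $x$ with $x$. We pair it with $\operatorname{sgn}x$, which exhibits every eigenvalue directly as a cut ratio. We need no sum rule, edge multipliers, ternary eigenvectors, level sets, co-area formula, averaging or critical point theory. We do not even need to know that an eigenvalue is the quotient of its own eigenvector.

The ingredients have antecedents. Identity (3) below appears for $t\ge0$ in [4, §2], as a consequence of the integral formula. Identity (4) follows from known facts about Lovász extensions [9, §2], and its analogue for level sets is in [7, §4.1], where it is credited to Bach [1]. Here both identities are checked directly, and they replace the theory from which they were derived. Step 2 is the standard convexity argument, used in [8] for the modified problem.

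The proof uses no cited result.

## 3. The proof

**Notation.** Let $(g,\varepsilon)=(\|\cdot\|,0)$ for the first problem and $(g,\varepsilon)=(I,1)$ for the second. The quotient and the eigenvalue equation become

$$
R=\frac{I^+}{\varepsilon I^++g},\qquad\quad
p=\mu(\varepsilon p+q)\quad\text{for some }p\in\partial I^+(x),\ q\in\partial g(x).
\tag{1}
$$

The denominator is positive at every $x\ne0$, since $I^+(x)+I(x)\ge\|x\|$.

For $s=\mathbf 1_A-\mathbf 1_B$, counting edges gives

$$
\|s\|=\operatorname{vol}(S),\qquad I^+(s)=\operatorname{vol}(S)-2e(A,B),\qquad I(s)=2e(A,B)+e(S,S^c).
$$

Hence

$$
\beta:=\min\bigl\{R(s):s\in\{-1,0,1\}^n,\ s\ne0\bigr\}
\tag{2}
$$

equals $1-h^+$ in the first problem and $1-\widehat h^+$ in the second.

Each $F\in\{I^+,I,\|\cdot\|\}$ is a sum of terms $|\ell(x)|$, where $\ell(x)$ is $w_{ij}(x_i\pm x_j)$ or $d_ix_i$. In particular $\partial F(x)$ is nonempty: it contains $\sum_\ell\operatorname{sgn}(\ell(x))\nabla\ell$, where $\operatorname{sgn}0=0$.

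**Step 1. Every eigenvalue is at least $\beta$.**

Let $(\mu,x)$ satisfy (1), and let $s=\operatorname{sgn}x$, taken coordinatewise. Each $\ell(s)$ is either zero or has the same sign as $\ell(x)$. Indeed, if $s_i\pm s_j>0$, then neither of $x_i,\pm x_j$ is negative and one is positive. The negative case is symmetric, and the case $\ell(x)=d_ix_i$ is immediate.

So for each of our three functions we have, term by term,

$$
F(x+ts)=F(x)+tF(s)\qquad\text{for all sufficiently small }|t|.
\tag{3}
$$

Any $v\in\partial F(x)$ therefore satisfies $t\langle v,s\rangle\le tF(s)$ for $t$ of both signs. Thus

$$
\langle v,s\rangle=F(s).
\tag{4}
$$

Pairing the equation in (1) with $s$ now gives $I^+(s)=\mu\bigl(\varepsilon I^+(s)+g(s)\bigr)$. That is, $\mu=R(s)\ge\beta$.

**Step 2. The number $m=\min_{x\ne0}R(x)$ is an eigenvalue.**

By homogeneity and compactness, the minimum is attained at some $x$ with $\|x\|=1$. We have $\varepsilon m<1$, because $R(1,0,\dots,0)=\tfrac12$ when $\varepsilon=1$.

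Put $\rho=m/(1-\varepsilon m)\ge0$. Then $I^+\ge\rho g$ everywhere, with equality at $x$. For any $q\in\partial g(x)$ and all $y$,

$$
I^+(y)-I^+(x)\ \ge\ \rho\bigl(g(y)-g(x)\bigr)\ \ge\ \langle\rho q,y-x\rangle .
$$

So $p=\rho q$ lies in $\partial I^+(x)$, and (1) holds with $\mu=m$.

**Conclusion.** The number $m$ is an eigenvalue, every eigenvalue is at least $\beta$, and $\beta\ge m$ by (2). Hence $m$ is the least eigenvalue and $m=\beta$. ∎

Step 1 shows more precisely that every eigenpair satisfies $\mu=R(\operatorname{sgn}x)$. So both spectra are finite, and the positive and negative sets of any eigenvector for the least eigenvalue form an optimal pair $(A,B)$.

## 4. A by-product: the inverse power method terminates

This section is not needed for the theorem. It shows that the observation behind (3) also handles the convergence of the inverse power method of [5], studied in [8, Theorems 3.6 and 3.7]. I make no priority claim for this by-product.

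Keep $g,\varepsilon,R$ as above, and write $|\cdot|_2$ for the Euclidean norm. Start from $x^0$ with $g(x^0)>0$. Given $x^k$, choose any $q_k\in\partial g(x^k)$ and set

$$
\rho_k=\frac{I^+(x^k)}{g(x^k)},\qquad
\Phi_k(y)=I^+(y)-\rho_k\langle q_k,y\rangle,\qquad
\delta_k=-\min_{|y|_2\le1}\Phi_k(y)\ge0.
$$

If $\delta_k=0$, stop. Otherwise let $x^{k+1}$ be a minimizer.

For $g=\|\cdot\|$ this is Algorithm 1 of [8] with exact stopping, up to a positive rescaling of the iterates. For $g=I$ it is the modified algorithm, with the coefficient in the inner problem taken to be $\rho_k=R(x^k)/(1-R(x^k))$, in accordance with (1).

**Proposition.** *The values $R(x^k)$ decrease strictly, and the iteration stops after finitely many steps. The last iterate $x^k$, once normalized, is an eigenvector with eigenvalue $R(x^k)$.*

*Proof.* Taking $y=0$ and $y=2x^k$ in the definition of a subgradient gives $\langle q_k,x^k\rangle=g(x^k)$. It follows that $\langle q_k,y\rangle\le g(y)$ for all $y$. Hence

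$$
\Phi_k(x^k)=0,\qquad \Phi_k\ge I^+-\rho_kg.
\tag{5}
$$

By homogeneity, also $\Phi_k(y)\ge-\delta_k|y|_2$ for all $y$.

If $\delta_k=0$, then $x^k$ minimizes $\Phi_k$ on $\mathbb R^n$, which says that $\rho_kq_k\in\partial I^+(x^k)$. This gives (1) with $\mu=\rho_k/(1+\varepsilon\rho_k)=R(x^k)$. Normalizing $x^k$ does not change its subdifferentials.

If $\delta_k>0$, then $|x^{k+1}|_2=1$. By (5), $g(x^{k+1})>0$ and

$$
0<\delta_k\le(\rho_k-\rho_{k+1})\,g(x^{k+1}).
$$

So $\rho_k$ decreases strictly, and so does $R(x^k)$.

Suppose that the iteration never stops. Then $\rho_k$ decreases to a limit $\rho_\infty\ge0$, and $\delta_k\to0$ because $g$ is bounded on the unit sphere. There is an infinite set $K$ of indices $k$ on which the sign pattern $\bigl(\operatorname{sgn}(x_i^{k+1}+x_j^{k+1})\bigr)_{\{i,j\}\in E}$ is constant.

Fix $r\in K$ and put $u=x^{r+1}$. For each $k\in K$ and sufficiently small $t>0$, the termwise calculation used for (3) gives

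$$
-\delta_k-t\Phi_k(u)=\Phi_k(x^{k+1}-tu)\ge-\delta_k(1+t).
$$

Thus $I^+(u)-\rho_kg(u)\le\Phi_k(u)\le\delta_k$. Letting $k\to\infty$ in $K$ yields $\rho_{r+1}\le\rho_\infty$, contradicting strict decrease. ∎
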